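\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lev}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\title[Pure $O$-sequences and duals of paving matroids]{Pure $O$-sequences and the duals of paving matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley conjectured in 1977 that every matroid $h$-vector is a pure $O$-sequence. We prove this for all cosimple matroids of corank 3, and hence for the duals of all finite linear spaces. In every higher corank, we prove it for all but finitely many duals of paving matroids. The proofs rest on a construction of pure order ideals from nested staircases in two variables, which uses only the sizes of the circuits of the matroid. The general conjecture remains open.
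\end{abstract}

\maketitle

\section{Introduction}

The $h$-vector of a matroid is the Hilbert function of an artinian level algebra. Stanley, who proved this in \cite{St}, predicted that the algebra can always be taken to be monomial.

\begin{conjecture}[\cite{St}]\label{conj}
Every matroid $h$-vector is a pure $O$-sequence.
\end{conjecture}

The conjecture is known for cographic \cite{Me}, lattice path \cite{Sch}, cotransversal \cite{Oh1} and paving matroids \cite{MNRV}, for positroids \cite{HLO}, and for matroids with a cycle system \cite{CDMPY}; see \cite{Oh2} for a recent account and further cases. H\`a, Stokes and Zanello \cite{HSZ} settled rank 3, and Klee and Samper \cite{KS} rank 4.

Less is known when the corank is small. Here the order ideal must use few variables, while the $h$-vector can be arbitrarily long. De Loera, Kemper and Klee \cite{DKK} settled corank 2. Constantinescu, Kahle and Varbaro \cite{CKV} treated the matroids of corank $r$ with at most $r+2$ series classes, as well as truncations and matroids of type at most 5. They also considered the duals of simple matroids, and observed that the approach through generic initial ideals already breaks down for the dual of the Fano plane \cite[Section 1]{CKV}. Our first result settles this class in corank 3.

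\begin{theorem}\label{A}
Conjecture~\ref{conj} holds for every cosimple matroid of corank 3. In particular, it holds for every 3-connected matroid of corank 3.
\end{theorem}

These matroids are the duals of the finite linear spaces, including all projective and affine planes. Equivalently, they are the duals of the paving matroids of rank 3. Our second result extends the theorem to every corank, with finitely many possible exceptions in each.

\begin{theorem}\label{B}
For each $r\geq 4$ there is an integer $m_0(r)$ such that Conjecture~\ref{conj} holds for the dual of every paving matroid of rank $r$ on at least $m_0(r)$ elements.
\end{theorem}

No assumption is made on the sizes or the arrangement of the hyperplanes. Thus Theorem~\ref{B} applies, for each fixed $t$, to the duals of all sufficiently large Steiner systems $S(t,k,m)$, whatever the block size.

Our starting point is the idea of \cite{HSZ} that one should study the sequence rather than look for a bijection between bases and monomials. Repeated deletion and contraction writes our $h$-vectors as shifted sums of pure $O$-sequences in two variables. Order ideals for the summands can be glued together if they are nested (see \cite[Lemma 2.1]{CKV}), but the summands supplied by the matroid have no reason to be nested. We therefore keep only the total number of steps of each size in these two-variable staircases, and we redistribute the steps greedily among new staircases that are nested. The greedy procedure wastes some room, and inequalities of de Bruijn--Erd\H{o}s type show that there is enough room to spare.

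We do not settle Conjecture~\ref{conj}. Our results leave out the matroids of corank 3 with elements in series, and we have not determined whether the exceptions in Theorem~\ref{B} can be removed.

\section{Definitions and preliminary results}

We fix here the notation for the whole paper and collect the inequalities that we need. Our reference for matroids is \cite{Ox}.

\subsection*{Matroids and $h$-vectors}
If a matroid $M$ of rank $d$ has $f_{j-1}$ independent sets of size $j$, its \emph{$h$-vector} is defined by $\sum_{i=0}^d h_it^i=\sum_{j=0}^d f_{j-1}t^j(1-t)^{d-j}$. A \emph{pure $O$-sequence} is the sequence that counts, degree by degree, the divisors of a finite nonempty set of monomials of one degree. A matroid of rank $r$ is \emph{paving} if all sets of size $r-1$ are independent. A matroid is \emph{cosimple} if it has no cocircuit of size 1 or 2.

\begin{notation}
Throughout, $M$ is a matroid on a set $E$ of $m$ elements whose dual is paving of rank $r\geq3$. We put
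\[\rho=r-2,\qquad n=m-\rho,\]
so that $M$ has rank $d=n-2$. The letter $H$ always denotes a hyperplane of the dual. Every $(\rho+1)$-subset of $E$ lies in exactly one $H$, so two distinct hyperplanes share at most $\rho$ elements. Let $w_H=|H|-\rho$, and fix a largest hyperplane $H_0$. We put
\[K=w_{H_0},\qquad s=|E\setminus H_0|=n-K\geq1.\]
Each $H\neq H_0$ has at least $w_H$ elements outside $H_0$, so $w_H\leq s$.

Let $T(\ell)=\binom{\ell+\rho-1}{\rho}$ for $\ell\geq1$, and $T(\ell)=0$ for $\ell\leq0$. Let $L(\ell)=T(\ell)-T(\ell-1)$. This function is nondecreasing, and we write $\lambda=L(n)=\binom{m-2}{\rho-1}$. Finally, for $k\geq1$, let
\[c_k=\sum_H T(w_H+1-k),\qquad\text{and}\qquad \nu=c_1-c_2=\sum_H\binom{|H|-2}{\rho-1}.\]
Note that $c_k>0$ if and only if $k\leq K$. We write $x_+=\max(x,0)$.
\end{notation}

\begin{lemma}\label{hvec}
For $1\leq k\leq n-1$ we have $h_{n-1-k}=\sum_{j>k}\bigl(T(n+1-j)-c_j\bigr)$. Moreover, $\sum_{k\geq1}c_k=\sum_{\ell=1}^nT(\ell)$.
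\end{lemma}

\begin{proof}
The circuits of $M$ are the sets $E\setminus H$, of size $n-w_H$. The union of two of them has at least $d+2$ elements, so a set of size at most $d$ contains at most one circuit. Counting the dependent sets accordingly, we obtain
\[\sum_i h_it^i\equiv\frac{1-\sum_Ht^{n-w_H}}{(1-t)^{\rho+2}}\pmod{t^{d+1}}.\]
The coefficient of $t^{j-1}$ in $(1-t)^{-\rho-2}$ is $T(1)+\dots+T(j)$, which gives the first formula. The second is the identity $\sum_H\binom{|H|}{\rho+1}=\binom m{\rho+1}$.
\end{proof}

\subsection*{Counting hyperplanes}
The next lemma contains all the incidence geometry that we use.

\begin{lemma}\label{count}
Let $k\geq1$.
\begin{enumerate}
\item The sum of any $p$ of the terms defining $c_k$ is at most $T(n+1-k)+\binom p2$.
\item If $k\geq\rho$ and $c_k>T(n+1-k)$, then $\binom{k+2-\rho}2\leq s$.
\item If $\rho=1$, then $\nu\geq m$ and $\nu>(K+1)^2s/(K+s)$.
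\item If $\rho\geq2$, then $\nu\geq K^2s\lambda/(\rho^2m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order $E$ linearly. Then $T(w_H+1-k)$ counts the $\rho$-subsets of $H$ that avoid the first $k$ elements of $H$, and $T(n+1-k)$ counts the $\rho$-subsets of $E$ that avoid the first $k$ elements of $E$.

(1) Every subset of the first kind is of the second kind, and two hyperplanes have at most one $\rho$-subset in common.

(2) For a $(\rho-1)$-subset $F$, let $E_F$ be the set of elements that precede all of $F$. Grouping the $\rho$-subsets by their last $\rho-1$ elements, we find an $F$ with
\[\sum_{H\supseteq F}(|H\cap E_F|-k)_+>(|E_F|-k)_+.\]
Let $p\geq1$ be the number of positive terms on the left. Any two of the sets $H\cap E_F$ share at most one element, so the left side is at most $|E_F|+\binom p2-pk$. Hence $\binom p2>(p-1)k$, and so $p>2k$. At least $2k$ of these $p$ sets come from hyperplanes $H\neq H_0$, and each of those has at least $k'=k+1-\rho$ elements outside $H_0$. Any $k'$ of them together cover at least $k'+(k'-1)+\dots+1$ elements outside $H_0$.

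(3) Here $\nu$ is the number of lines of a linear space on $m$ points, not all collinear. The first inequality is the de Bruijn--Erd\H{o}s theorem \cite{dBE}. The second is due to Stanton and Kalbfleisch \cite{SK}, and we recall the argument. As $H$ runs over the lines $H\neq H_0$ that meet $H_0$, the numbers $w_H=|H\setminus H_0|$ satisfy $\sum w_H=(K+1)s$ and $\sum w_H(w_H-1)\leq s(s-1)$. By the Cauchy--Schwarz inequality there are at least $(K+1)^2s/(K+s)$ such lines.

(4) For each pair $P\subseteq E$ we have $\sum_{H\supseteq P}\binom{|H|-2}{\rho-1}=\lambda$. If $P\subseteq H_0$, the term of $H_0$ is at most $\lambda(|H_0|-2)/(m-2)$, so the other terms add up to at least $s\lambda/m$. Now sum over the $\binom{K+\rho}2$ pairs in $H_0$, and note that each $H\neq H_0$ contains at most $\binom\rho2$ of them.
\end{proof}

\subsection*{Lexicographic segments}
Let $X=\N^\rho$. The \emph{degree} $|a|$ of $a\in X$ is the sum of its coordinates, so $T(\ell)$ is the number of points of degree less than $\ell$. Order $X$ by increasing degree, and within each degree by decreasing lexicographic order. For an integer $x\geq0$, let $[x]$ be the set of the first $x$ points, and let $\lev x$ be the least $\ell\geq0$ with $x\leq T(\ell)$.

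An \emph{edge} of $X$ goes from a point $a$ to a point obtained by adding 1 to one coordinate of $a$. Adding to $[x]$ the endpoints of all edges that start in $[x]$ gives another initial segment, which we denote by $[x^+]$. Thus $0^+=0$ and $T(\ell)^+=T(\ell+1)$ for $\ell\geq1$. Also, $\lev{x^+}>\lev x$ for $x\geq1$. If $\rho=1$, then $\lev x=x$, and $x^+=x+1$ for $x\geq1$.

\begin{lemma}[Macaulay, Hulett]\label{mac}
Let $x,y\geq0$. Then $(x+y)^+\leq x^++y^+$. If $x,y\leq T(\ell)\leq x+y$, then
\[T(\ell)^++(x+y-T(\ell))^+\leq x^++y^+.\]
\end{lemma}

\begin{proof}
Let $R=\mathbb Q[x_0,\dots,x_\rho]$. Homogenizing with $x_0$ identifies $[x]$, for $x\leq T(\ell)$, with a lexicographic segment of $R_{\ell-1}$, and $[x^+]$ with the set of its multiples in $R_\ell$. Hulett's extension of Macaulay's theorem \cite{Hu} says the following. Among the subspaces $V\subseteq R_{\ell-1}\oplus R_{\ell-1}$ of a given dimension, $\dim R_1V$ is least for the lexicographic one, which fills the first summand before entering the second. Apply this to the direct sum of the segments of sizes $x$ and $y$, taking $\ell$ large for the first inequality.
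\end{proof}

\section{A construction of pure $O$-sequences}

In this section we reduce Conjecture~\ref{conj} for $M$ to a packing problem on $X$, and we give two ways of producing packings.

A function $u$ on $X$ \emph{drops} by $u(a)-u(a')$ along the edge from $a$ to $a'$. Let $\tau(a)=(n-|a|)_+$. A \emph{wall} is an integer-valued function $u$ on $X$, with $0\leq u\leq\tau$, that drops by 0 or 1 along every edge. If $u$ and $v$ are walls, then so are $\tau-u$ and $\min(u+j,v)$ for every integer $j\geq0$.

A \emph{band} is a pair of walls $u\leq v$, and its \emph{width} is the function $v-u$. A \emph{system of bands} is a finite sequence of walls $u_1\leq v_1\leq u_2\leq v_2\leq\cdots$. The system \emph{realizes} $M$ if
\[\#\{(i,a): v_i(a)-u_i(a)\geq k\}=c_k\qquad\text{for all }k\geq2.\]
No condition is imposed for $k=1$.

\begin{proposition}\label{walls}
If some system of bands realizes $M$, then the $h$-vector of $M$ is a pure $O$-sequence.
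\end{proposition}

\begin{proof}
Say that there are $g$ bands, and put $v_0=0$ and $u_{g+1}=\tau$. Let $\mathcal U$ be the set of the walls $\min(v_i+j,u_{i+1})$, for $0\leq i\leq g$ and $j\geq0$. For each $a$, the values $u(a)$ with $u\in\mathcal U$ are exactly the integers in $[0,\tau(a)]$ that lie in none of the open intervals $(u_i(a),v_i(a))$.

In the variables $x_1,\dots,x_\rho,y,z$, let $\Gamma$ be the set of divisors of the monomials
\[x^ay^{u(a)-1}z^{\tau(a)-u(a)-1},\qquad u\in\mathcal U,\quad 0<u(a)<\tau(a).\]
These monomials all have degree $n-2$. Both $u$ and $\tau-u$ are nonincreasing, so $x^ay^pz^{p'}$ lies in $\Gamma$ if and only if $p+1\leq u(a)\leq\tau(a)-p'-1$ for some $u\in\mathcal U$.

For a monomial of degree $n-1-k$, with $k\geq1$, this condition says that $\{p+1,\dots,p+k\}$ contains a value $u(a)$. For fixed $a$ there are $(\tau(a)-k)_+$ monomials of this degree, and $\sum_i(v_i(a)-u_i(a)-k)_+$ of them violate the condition. Summing over $a$, we see that $\Gamma$ has $\sum_{j>k}(T(n+1-j)-c_j)$ monomials of degree $n-1-k$. By Lemma~\ref{hvec}, this number is $h_{n-1-k}$.
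\end{proof}

The case of a single band is close to the theorem of \cite{BMMNZ} that differentiable $O$-sequences are pure. Several bands are needed when the $h$-vector decreases.

A \emph{string} is a finite sequence $o_1,o_2,\dots$ of positive integers with $o_k\geq o_{k+1}^+$. We say that the entry $o_k$ lies in \emph{column} $k$. For a finite set $B$ of positive integers, let $U_B(a)$ be the number of $b\in B$ with $b>|a|$. This function drops by 1 along an edge that ends in degree $j$ if $j\in B$, and by 0 otherwise. It is a wall when $B\subseteq\{1,\dots,n\}$.

\begin{lemma}\label{strings}
Suppose that finitely many strings are given, and that their entries carry distinct \emph{labels} from $\{1,\dots,n\}$, with $o\leq T(\beta)$ whenever the entry $o$ has label $\beta$. Let $C$ be the set of labels used. Then there is a system of bands below $U_C$, one band for each string, such that the band of the string $(o_k)$ has width at least $k$ exactly on $[o_k]$, and has width at most the length of the string.
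\end{lemma}

\begin{proof}
We add the strings one at a time. Let $B$ be the set of labels already used, and let $Q$ be the set of labels of the next string $(o_k)$. We need walls $U_B\leq u\leq v\leq U_{B\cup Q}$ whose difference is $\gamma=\sum_k\one_{[o_k]}$.

The numbers $\ell_k=\lev{o_k}$ are distinct; let $P$ be their set. Take the elements of $B$ in increasing order, and move each to the least integer, not smaller than itself, that is outside $P$ and not yet taken. (This is the parking rule of \cite{KW}.) Let $B'$ be the resulting set. Clearly $U_B\leq U_{B'}$.

We claim that $U_{B'\cup P}\leq U_{B\cup Q}$. Fix $j\geq0$, and let $j'\leq j$ be the largest integer outside $B'\cup P$. No element was moved past $j'$, and each $\ell_k$ is at most the label of $o_k$. Hence $B'\cup P$ has at most as many elements above $j'$ as $B\cup Q$. Since $B'\cup P$ contains all of $j'+1,\dots,j$, the same holds above $j$. This proves the claim.

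The difference $U_{B'\cup P}-U_{B'}$ equals $\gamma+\sum_k\one_{R_k}$, where $R_k=[T(\ell_k)]\setminus[o_k]$ lies in degree $\ell_k-1$. Split $P$ into maximal runs of consecutive integers, and call a run \emph{blocked} if the integer just below it belongs to $B'$. Define
\[u=U_{B'}+\sum_{\ell_k\text{ in a blocked run}}\one_{R_k},\qquad
v=U_{B'\cup P}-\sum_{\ell_k\text{ in an unblocked run}}\one_{R_k}.\]
Then $v-u=\gamma$. Since $o_k\geq o_{k+1}^+$, the function $\gamma$ drops by 0 or 1 along each edge.

Consider an edge that ends in degree $j$. If neither $j$ nor $j+1$ is in $P$, then $u=U_{B'}$ and $v=U_{B'\cup P}$ at both of its ends. Otherwise exactly one run meets $\{j,j+1\}$. If this run is unblocked, then $j\notin B'$ and $u=U_{B'}$ at both ends. Thus $u$ does not drop, and $v$ drops as $\gamma$ does. If the run is blocked, then $j\in B'\cup P$ and $v=U_{B'\cup P}$ at both ends. Thus $v$ drops by 1, and $u=v-\gamma$ drops by 0 or 1. So $u$ and $v$ are walls.
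\end{proof}

Lemma~\ref{strings} loses room whenever an entry is smaller than its label allows. The next lemma loses none, but it requires the entries to be far apart. The way in which it replaces two numbers by one is familiar from the proof of the Schur--Horn theorem by Chan and Li \cite{CL}.

\begin{lemma}\label{trim}
Let $W$ be a wall, and let $\alpha_j=\#\{a:W(a)\geq j\}$ for $j\geq1$. Let $1\leq\kappa\leq\kappa'$. Put $o_k=\alpha_k$ for $k\leq\kappa$, and $o_k=0$ for $k>\kappa'$. For $\kappa<k\leq\kappa'$, suppose that $\alpha_{j_k+1}<o_k\leq\alpha_{j_k}$, where $j_k>\kappa$ and $j_{k+1}\geq j_k+2$.

Then there is a wall $W'\leq W$ with $\#\{a:W(a)-W'(a)\geq k\}=o_k$ for all $k\geq1$. The sequence $(\alpha'_j)$ of $W'$ arises from $(\alpha_j)$ by deleting the first $\kappa$ terms and replacing each pair $\alpha_{j_k},\alpha_{j_k+1}$ by the single term $\alpha_{j_k}+\alpha_{j_k+1}-o_k$.
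\end{lemma}

\begin{proof}
Let $A_j=\{W\geq j\}$, and put $O_k=A_k$ for $k\leq\kappa$. For $\kappa<k\leq\kappa'$, let $Y_k$ consist of the last $o_k-\alpha_{j_k+1}$ points of $\{W=j_k\}$ in the order of $X$. Put $O_k=A_{j_k+1}\cup Y_k$ and $C_k=A_{j_k}\setminus Y_k$. The sets $O_k$ are nested and have sizes $o_k$.

Let $W'=W-\sum_k\one_{O_k}$. This is the sum of the indicator functions of the sets $C_k$ and of the sets $A_j$ with $j>\kappa$ outside all pairs $\{j_k,j_k+1\}$. These sets are nested, and each is closed under decreasing a coordinate. An edge leaving $A_j$ starts at a point where $W=j$, and an edge leaving $C_k$ starts at a point where $W\in\{j_k,j_k+1\}$. Hence no edge leaves two of these sets, and $W'$ is a wall with the stated sequence.
\end{proof}

\section{Stanley's conjecture for cosimple matroids of corank 3}

We now describe a greedy procedure that looks for labelled strings whose entries in column $k$ add up to $c_k$, for every $k\geq2$. If it succeeds, then Lemma~\ref{strings} and Proposition~\ref{walls} prove Conjecture~\ref{conj} for $M$. We state the procedure for all $\rho$, since it will be used again in Section~\ref{higher}. If $K=1$, the empty system realizes $M$, so we assume from now on that $K\geq2$.

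The procedure keeps a set $B=\{b_1>b_2>\cdots\}$ of \emph{free} labels and a \emph{demand} $e_k$ for each $k\geq1$. At first, $B=\{1,\dots,n\}$ and $e_k=c_k$. Before each stage we must know that
\begin{equation}\label{G}
e_k\geq e_{k+1}^+\qquad\text{for all }k\geq1.
\end{equation}
Before the first stage, this follows from Lemma~\ref{mac}. Let $\kappa'$ be the largest $k$ with $e_k>0$. A stage consists of the first of the following steps that applies.

\begin{enumerate}[(i)]
\item If $|B|<\kappa'$, the procedure \emph{fails}.
\item If $e_k\leq T(b_k)$ for $2\leq k\leq\kappa'$, take the string $e_2^+,e_2,e_3,\dots,e_{\kappa'}$ with the labels $b_1,\dots,b_{\kappa'}$. The procedure stops and \emph{succeeds}.
\item Let the \emph{index} $\kappa\geq2$ of the stage be the largest $k\leq\kappa'$ with $e_k>T(b_k)$. For $k\leq\kappa$, take the \emph{full} entry $o_k=T(b_\kappa+\kappa-k)$ with label $b_k$. Then, for $k=\kappa',\kappa'-1,\dots,\kappa+1$ in turn, take the \emph{partial} entry $o_k=e_k$, labelled by the least unused label that is at least $\lev{e_k}$. Subtract each $o_k$ from $e_k$, and remove the labels used from $B$.
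\end{enumerate}

In step (iii), descending induction shows that the partial entry in column $k$ receives a label that is at most $b_k$. The entries form a string, by \eqref{G} and because $o_{\kappa+1}\leq T(b_\kappa-1)$. After the step, $e_\kappa>0$ and $e_k=0$ for $k>\kappa$. It follows that the indices of successive stages do not increase, and that each column receives at most one partial entry. Also, the labels of full entries exceed all labels that remain free.

The first stage cannot fail, since $K<n$. If it does not succeed at once, we denote its index by $q$. Thus $2\leq q\leq K$ and $c_q>T(n+1-q)$.

\begin{example}
For the dual of the Fano plane we have $n=6$ and $(c_1,c_2)=(14,7)$. The procedure gives the strings $(6,5)$ and $(3,2)$. Proposition~\ref{walls} turns them into the monomials
\[yz^3,\ y^3z,\ y^4,\ xyz^2,\ xy^3,\ x^2yz,\ x^2y^2,\ x^3y,\]
whose divisors are counted by $(1,3,6,10,8)$. For the dual of the projective plane of order 3 we have $n=12$ and $(c_1,c_2,c_3)=(39,26,13)$. The strings are $(12,11,10)$, $(9,8,3)$, $(7,6)$ and $(2,1)$, and the only partial entry is the 3.
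\end{example}

The \emph{waste} $\Omega$ is the sum of $T(\beta)-o$ over all entries $o$ chosen so far, where $\beta$ is the label of $o$.

\begin{lemma}\label{waste}
Suppose that step (iii) has been carried out $i\geq1$ times, most recently with index $\kappa$.
\begin{enumerate}
\item We have $\sum_ke_k=\Omega+\sum_{b\in B}T(b)$. Moreover, $e_1-e_2=\nu-\sum_{j=1}^iL(t_j)$ for some distinct $t_1,\dots,t_i\in\{1,\dots,n\}$.
\item We have $\Omega\leq qK\lambda$.
\item If $\rho=1$ and $|B|<\kappa$, then $\Omega+\sum_{b\in B}b\leq\binom\kappa2+(q-1)(K-1-q/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first identity in (1) holds initially by Lemma~\ref{hvec}, and each stage preserves it. For the second, let $T(t_j)$ be the first entry of the $j$th string.

Say that a partial entry $J$ \emph{displaces} an entry $o$ with label $\beta$ in either of two situations:
\begin{itemize}
\item $o$ is partial, and the label of $J$ lies in $[\lev o,\beta)$;
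\item $o$ is full, and the label of $J$ lies between $\beta$ and the least label of a full entry in the string of $o$.
\end{itemize}
In both cases $J$ was chosen before $o$, and $o$ is displaced by exactly $\beta-\lev o$ entries. No entry of the first string is displaced, because the numbers $\lev{c_k}$, $k\leq K$, are distinct.

Let $J$ be a partial entry in column $k$, and put $\bar k=\min(k-1,q)$. The partial entries that $J$ displaces lie in distinct columns, none larger than $\bar k$.

Suppose first that $J$ displaces a full entry at some stage, of index $\kappa^*$. It displaces at most $\kappa^*-1$ full entries at that stage. The partial entries that it displaced earlier lie in columns larger than $\kappa^*$. All labels still unused after these full entries are smaller than the label of $J$. So $J$ displaces at most $\bar k-1$ entries in all, and no free label lies above its label. If instead $J$ displaces no full entry, then it displaces at most $\bar k-\kappa$ entries.

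We have $T(\beta)-o\leq(\beta-\lev o)\lambda$ for a full entry, and $T(\beta)-o\leq(\beta-\lev o+1)\lambda$ for a partial one. There are at most $K$ partial entries, and each displaces at most $q-1$ entries. This proves (2).

For (3), note that when $\rho=1$ the waste is the number of displacements. Furthermore, $\sum_{b\in B}b$ equals $\binom{|B|+1}2$ plus the number of pairs formed by a free label and a smaller label of a partial entry. Since $|B|\leq\kappa-1$, each $J$ accounts for at most $\bar k-1$ displacements and pairs together. Hence
\[\Omega+\sum_{b\in B}b\leq\binom\kappa2+\sum_{k=3}^K\bigl(\min(k-1,q)-1\bigr)=\binom\kappa2+(q-1)(K-1)-\binom q2.\qedhere\]
\end{proof}

We can now prove our first main result.

\begin{proof}[Proof of Theorem~\ref{A}]
A matroid of corank 3 is cosimple exactly when its dual is paving, so we are in the case $\rho=1$. We must show that \eqref{G} is preserved and that the procedure does not fail.

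Suppose that step (iii) has been carried out $i$ times, most recently with index $\kappa$. We check \eqref{G} by descending induction on $k<\kappa$, so we may assume that $e_{k+1}>0$. The entries chosen in column $k+1$ are integers $n-k=y_1>y_2>\dots>y_i\geq1$, and those in column $k$ are the $y_j+1$. Let $p$ be the number of positive terms in the sum defining $c_{k+1}$. If $p\leq i$, then Lemma~\ref{count}(1) gives
\[c_{k+1}\leq y_1+\binom i2\leq y_1+\dots+y_i,\]
contrary to $e_{k+1}>0$. Hence $c_k-c_{k+1}\geq p\geq i+1$, and so $e_k\geq e_{k+1}+1$.

Now suppose that the next stage fails, so that $|B|<\kappa$. By \eqref{G} we have $e_2+\dots+e_\kappa\geq\binom\kappa2$, and by Lemma~\ref{waste}(1) we have $e_1\geq\nu-(i-1)$. The first stage leaves $s$ free labels and each later one uses at least two, so $i-1\leq s/2$. Parts (1) and (3) of Lemma~\ref{waste} therefore give
\begin{equation}\label{fail}
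\nu\leq\frac s2+(q-1)\Bigl(K-1-\frac q2\Bigr)\leq\frac s2+\frac{K^2}2.
\end{equation}
We show that this contradicts Lemma~\ref{count}(3).

If $s\geq K^2$, then \eqref{fail} gives $\nu\leq s<m$, which is impossible.

Let $K\leq s\leq K^2$. The function $x\mapsto(K+1)^2x/(K+x)-x/2$ is concave, and it exceeds $K^2/2$ at $x=K$ and at $x=K^2$. Thus $\nu>s/2+K^2/2$, contrary to \eqref{fail}.

Finally, let $s<K$. Then $\nu>(K+1)^2s/(K+s)>Ks/2$. On the other hand, Lemma~\ref{count}(2) gives $s\geq\binom{q+1}2\geq2(q-1)$. The first inequality in \eqref{fail} then yields $\nu\leq s/2+(K-2)s/2<Ks/2$, again a contradiction.

Since every stage uses up labels, the procedure ends, and it succeeds.
\end{proof}

\section{Stanley's conjecture in higher corank}\label{higher}

In this section $\rho\geq2$ is fixed and $n$ is large. All implied constants depend only on $\rho$. We use freely that $\lambda$ has order $n^{\rho-1}$, that $T(n)$ has order $n\lambda$, and that $T(\ell)\leq\ell\lambda$ for $0\leq\ell\leq n$.

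A large hyperplane forces $\nu$ to be large, and then the greedy procedure can afford its waste. If all hyperplanes are small, the $c_k$ are far apart, and we switch to Lemma~\ref{trim}.

Let $Z$ be the least integer with $T(Z)\geq(2T(n))^{2/3}$, so that $Z=O(n^{2/3})$.

\begin{lemma}\label{growth}
Condition \eqref{G} is preserved by the greedy procedure as long as every stage after the first has $b_\kappa\geq Z$.
\end{lemma}

\begin{proof}
We use the following consequence of Lemma~\ref{mac}. Let $y=T(\ell)$, let $x_1,\dots,x_p\leq y$, and suppose that $x_1+\dots+x_{p-1}<y\leq x_1+\dots+x_p$. Then the \emph{leftover} $x=x_1+\dots+x_p-y$ satisfies
\[x<x_p\qquad\text{and}\qquad x_1^++\dots+x_p^+\geq y^++x^+.\]
We call this \emph{filling} $y$.

Let $\kappa$ be the index of the latest stage, let $k<\kappa$, and assume by descending induction that $e_{k+1}>0$. Let $y_1=T(n-k),y_2,\dots,y_i$ be the entries chosen in column $k+1$. Those in column $k$ are the $y_j^+$, and $y_j\geq T(Z)$ for $j\geq2$. Let $x_1\geq x_2\geq\cdots$ be the terms of $c_{k+1}$, so that $x_1<y_1$ and $c_k\geq\sum_jx_j^+$.

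Fill $y_1$ with $x_1,\dots,x_p$, where necessarily $p\geq2$. By Lemma~\ref{count}(1), the leftover is at most $\binom p2$, and $x_{p+1}\leq\binom{p+1}2$. Both are also at most $x_p<y_1/(p-1)$. So the leftover and all unused terms are at most
\[\min(p^2,2y_1/p)\leq(2y_1)^{2/3}\leq T(Z).\]
We can therefore use them to fill $y_2,\dots,y_i$ in turn. What remains adds up to $e_{k+1}$, and Lemma~\ref{mac} gives $c_k\geq\sum_jy_j^++e_{k+1}^+$. This is \eqref{G}.
\end{proof}

\begin{proposition}\label{large}
If $n$ is sufficiently large and $K\geq n^{0.6}$, then the greedy procedure succeeds.
\end{proposition}

\begin{proof}
We may assume that it does not succeed at the first stage. Run it until it succeeds, or until the next stage would fail or would have $b_\kappa<Z$. Lemma~\ref{growth} allows us to do so.

Suppose that we are stopped without success. Then fewer than $q$ free labels are at least $Z$. The labels below a free label are free or belong to partial entries, so every free label is at most $Z+q+K$. Hence
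\[\sum_{b\in B}T(b)\leq Z\,T(Z)+q(Z+2K)\lambda.\]
Here $Z\,T(Z)=O(n^{2(\rho+1)/3})=O(n\lambda)$, because $\rho\geq2$. Lemma~\ref{waste}(1) gives $e_1\geq\nu-T(n)$. Combining this with parts (1) and (2) of that lemma and with Lemma~\ref{count}(4), we obtain
\begin{equation}\label{big}
K^2s/n=O(n+qZ+qK).
\end{equation}
By Lemma~\ref{count}(2), $q=O(\sqrt s)$.

If $K\leq n/2$, then the left side of \eqref{big} is at least $K^2/2$. The right side is $O(n^{7/6}+K\sqrt n)$, which is $o(K^2)$ because $K\geq n^{0.6}$. This is impossible for large $n$.

So $K>n/2$, and \eqref{big} becomes $ns=O(n\sqrt s)$. Thus $s$ is bounded in terms of $\rho$. We show that in this case the second stage succeeds, which is a contradiction.

For $k>s$, only $H_0$ contributes to $c_k$, so $c_k=T(K+1-k)$. Hence $q\leq s$, and the first stage uses all of the labels $1,\dots,K-s$. It leaves $s$ free labels, all larger than $n-2s$. For $2\leq k\leq q$, the remaining demand satisfies
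\[e_k\leq\sum_{H\neq H_0}T(w_H-1)\leq s\sum_{H\neq H_0,\ w_H\geq2}\binom{|H|-2}{\rho-1}\leq s\binom s2\lambda.\]
The second inequality uses $T(w-1)=\frac{w-1}\rho L(w)$. The third holds because each hyperplane in the sum contains a pair of elements outside $H_0$, and the hyperplanes through a given pair contribute $\lambda$ in total. For large $n$, this bound is less than $T(n-2s)$, so step (ii) applies.
\end{proof}

\begin{proposition}\label{small}
If $n$ is sufficiently large and $K<n^{0.6}$, then some system of bands realizes $M$.
\end{proposition}

\begin{proof}
Since $T(\ell+1)=(1+\rho/\ell)T(\ell)$ for $\ell\geq1$, we have
\begin{equation}\label{ratio}
c_k\geq(1+\rho/K)\,c_{k+1}\qquad\text{for all }k\geq1.
\end{equation}

\emph{The construction.} Carry out the first stage of the greedy procedure. We may assume that it does not succeed. No entry is displaced at this stage, so its waste $\Omega$ is at most $K\lambda$. By Lemma~\ref{strings}, its string gives a band below $\tau-W$, where $W=U_B$.

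From now on we keep the wall $W$ instead of the set $B$. Let $(\alpha_j)$ be its sequence, as in Lemma~\ref{trim}, and let $D=\max_j(\alpha_j-\alpha_{j+1})$. As before, $\kappa'$ is the largest $k$ with $e_k>0$. We will prove that after every stage
\begin{equation}\label{G2}
e_k-e_{k+1}\geq\max(2D,\ n^{0.39}\lambda)\qquad\text{for }1\leq k<\kappa'.
\end{equation}

Given \eqref{G2}, the next stage is as follows. Let $\kappa$ be the largest $k\geq2$ with $e_k>\alpha_k$, or let $\kappa=1$ if there is none. Take the full entries $o_k=\alpha_k$ for $k\leq\kappa$, and the partial entries $o_k=e_k$ for $\kappa<k\leq\kappa'$. For the latter, define $j_k$ by $\alpha_{j_k+1}<o_k\leq\alpha_{j_k}$. Then $j_k\geq k$, and $j_{k+1}\geq j_k+2$ because $o_k-o_{k+1}\geq2D$.

Apply Lemma~\ref{trim}, and add the band $(\tau-W,\tau-W')$ to the system. If $\kappa=1$, the system now realizes $M$. Otherwise, replace $W$ by $W'$, subtract each $o_k$ from $e_k$, and continue. Throughout, we have
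\begin{equation}\label{mass}
\sum_ke_k=\Omega+\sum_aW(a).
\end{equation}

\emph{Blocks.} To control $D$, we attach to the terms $\alpha_1,\alpha_2,\dots$ consecutive finite intervals of integers, in decreasing order, which we call \emph{blocks}. The \emph{range} of a block $I$ is $[T(\min I),T(\max I)]$. Before the first stage, the term $T(n+1-j)$ has the block $\{n+1-j\}$, for every $j\geq1$. The blocks then change as follows.
\begin{itemize}
\item A stage with index $\kappa$ deletes the top $\kappa$ blocks.
\item A partial entry of the first stage merges its label with the block just below it, which keeps its term.
\item A later partial entry merges the blocks of the two terms that it replaces.
\end{itemize}
Every term stays in the range of its block. A block $I$ is formed by $|I|-1$ mergers, and the partial entries responsible for them lie in its range.

There are at most $K$ partial entries in all. Hence the sum of $|I|-1$ over the current and the deleted blocks is at most $K$. In particular, at all times,
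\begin{equation}\label{D1}
D\leq2K\lambda.
\end{equation}

Call a stage \emph{early} if it is one of the first $\lfloor n^{0.3}\rfloor$ stages. We claim that after an early stage
\begin{equation}\label{D2}
D=O(n^{0.3}\lambda).
\end{equation}
By \eqref{ratio}, there is a $Z_0=O(K)$ such that no two consecutive integers above $Z_0$ are both labels of partial entries of the first stage. Since $\rho\geq2$, we have $T(Z_0)=O(n^{0.6\rho})=O(n^{0.2}\lambda)$.

Let $I$ be a block with $p$ elements above $Z_0$. Its range has length at most $T(Z_0)+p\lambda$. At most $|I|-p+(p+1)/2$ of its mergers come from the first stage. By \eqref{G2} for the preceding stages, the partial entries of each later stage are at least $n^{0.39}\lambda$ apart. So each later stage contributes at most $2+pn^{-0.39}$ mergers to $I$. Therefore
\[|I|-1\leq|I|-p+\frac{p+1}2+n^{0.3}(2+pn^{-0.39}),\]
which gives $p=O(n^{0.3})$. Every range thus has length $O(n^{0.3}\lambda)$, and \eqref{D2} follows.

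\emph{Proof of \eqref{G2}.} Suppose that $i$ stages have been carried out. Let $k<\kappa'$, and assume by descending induction that $e_{k+1}>0$. Let $y_j$ and $y_j'$ be the entries of stage $j$ in columns $k+1$ and $k$. They are all full. Since $c_{k+1}\geq\sum_jy_j$, inequality \eqref{ratio} gives
\begin{equation}\label{sum}
e_k-e_{k+1}\geq\sum_{j=1}^i\Bigl(\frac\rho K\,y_j-(y_j'-y_j)\Bigr).
\end{equation}

The blocks deleted in the early stages contain at most $n^{0.3}K+K\leq n/2$ integers. So for an early stage $j$ we have $y_j\geq T(\lfloor n/2\rfloor)$. Also, $y'_j-y_j=O(n^{0.3}\lambda)$, by \eqref{D2} if $j>1$ and trivially if $j=1$. Each early term of \eqref{sum} is therefore at least $\varepsilon n^{0.4}\lambda$, for some $\varepsilon>0$ that depends only on $\rho$. Together with \eqref{D2}, this proves \eqref{G2} when stage $i$ is early.

For a stage $j$ that is not early, let $I_j$ and $I_j'$ be the blocks of $y_j$ and $y'_j$, and let $\ell_j=\min I_j$. Then
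\[y'_j-y_j\leq L(\ell_j+1)+(|I_j|+|I_j'|-2)\lambda.\]
The last summands add up to at most $K\lambda$. If $\ell_j\geq K$, then $L(\ell_j+1)=\rho T(\ell_j)/\ell_j\leq\rho y_j/K$. The numbers $L(\ell_j+1)$ with $\ell_j<K$ add up to at most $T(K)\leq K\lambda$, because the $\ell_j$ are distinct. So these stages contribute at least $-2K\lambda$ to \eqref{sum}. When stage $i$ is not early, we conclude that
\begin{equation}\label{late}
e_k-e_{k+1}\geq\varepsilon\lfloor n^{0.3}\rfloor n^{0.4}\lambda-2K\lambda\geq n^{0.69}\lambda.
\end{equation}
By \eqref{D1}, this proves \eqref{G2} in all cases.

\emph{Termination.} Every stage lowers $W$, unless $W=0$. If the construction went on forever, then eventually $W=0$, and \eqref{mass} would give $e_1\leq\Omega\leq K\lambda$. This contradicts \eqref{late} with $k=1$. So some stage has $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $m$, and hence $n$, be sufficiently large in terms of $r$. If $K\geq n^{0.6}$, a system of bands realizing $M$ exists by Proposition~\ref{large} and Lemma~\ref{strings}. If $K<n^{0.6}$, one exists by Proposition~\ref{small}. In both cases, Proposition~\ref{walls} shows that the $h$-vector of $M$ is a pure $O$-sequence.
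\end{proof}

We close with the two steps that seem most natural to try next. The first is to remove the exceptions from Theorem~\ref{B}. Proposition~\ref{walls} and Lemmas~\ref{strings} and~\ref{trim} hold for every $n$, so what is missing is an exact estimate, such as the one that we obtained for $\rho=1$.

The second is to allow elements in series. Deleting coloops only removes zeros from the end of the $h$-vector, so by Theorem~\ref{A} any counterexample of corank 3 must have two elements in series. Bands alone cannot treat all such matroids. Every order ideal in Proposition~\ref{walls} satisfies $h_{d-1}\leq2h_d$, whereas a direct sum of three circuits, none of them a loop, has $h_{d-1}=3h_d$. One would need a version of the construction in which the walls themselves have gaps.

\end{document}
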